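# Self-Consistent Principal Manifolds: Existence, Uniqueness, and Root-$N$ Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal manifold in the sense of Hastie and Stuetzle is a manifold each of whose points is the mean of the data projecting onto it. Such manifolds have been known to exist only for special distributions, and later methods replace them with penalized minimizers. In this article, we prove that they exist under the manifold hypothesis. Let the data be drawn from a smooth closed submanifold, of any dimension, codimension, and topology, and perturbed by smooth centered noise of level $\sigma$, such as Gaussian noise. For all small $\sigma$ outside a set whose measure vanishes to infinite order at zero, there is an exactly self-consistent manifold that is isotopic to the latent manifold and lies within $O(\sigma^2)$ of it. For closed curves under Gaussian noise, we prove existence at every small noise level. For bounded noise, we show that the principal manifold is unique among nearby manifolds with bounded derivatives. It can then be estimated at a fixed noise level, without knowledge of the noise distribution, at the Hausdorff rate $N^{-1/2}$ when its dimension is less than four.

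## 1 Introduction

The *manifold hypothesis* asserts that a point cloud in $\mathbb R^D$ concentrates near a submanifold of lower dimension (Fefferman et al., 2016). Its standard probabilistic form is

$$X=T+\sigma\xi, \tag{1.1}$$

where $T$ lies on a latent $d$-dimensional manifold $\mathcal M$ and $\xi$ is centered noise. At a fixed noise level, $\mathcal M$ itself is a difficult target: under Gaussian noise, its minimax risk decays only logarithmically in the sample size (Genovese et al., 2012). One therefore seeks a nearby manifold that has the same topology, is determined by the law of $X$, and is easier to estimate. Density ridges are one proposal (Genovese et al., 2014).

A much older proposal is due to Hastie and Stuetzle (1989). Write $\Pi_\Gamma$ for the nearest-point projection onto a manifold $\Gamma$. They call $\Gamma$ *principal* if it is *self-consistent*, that is,

$$\mathbb E\{X\mid \Pi_\Gamma(X)\}=\Pi_\Gamma(X)\quad\text{almost surely.} \tag{1.2}$$

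This definition has no tuning parameter. However, a curved latent manifold generally fails (1.2), as Hastie and Stuetzle observed. To our knowledge, it has remained open whether model (1.1) has a principal manifold at all, apart from symmetric examples. This article addresses that question.

### 1.1 Overview of the Existence Problem

Hastie and Stuetzle (1989) give examples for elliptically and spherically symmetric laws and leave general existence open. They also identify principal curves as the critical points of the *fitting-error functional*

$$\mathcal D(\Gamma)=\mathbb E\,\operatorname{dist}(X,\Gamma)^2 .$$

Duchamp and Stuetzle (1996a) show that in the plane these critical points are saddle points, so minimization does not produce them. Duchamp and Stuetzle (1996b) derive a differential equation for planar principal curves and study uniform laws on rectangles and annuli, where they find oscillating solutions and hence nonuniqueness. Beinert et al. (2021) extend the equation to curves in $\mathbb R^D$ and compute further examples. There are also models with purely normal noise, in which $\mathcal M$ satisfies (1.2) by assumption (e.g., Aamari and Levrard, 2019).

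Most subsequent work changes the definition. Kégl et al. (2000) minimize $\mathcal D$ under a length constraint. The resulting curves are not self-consistent unless the fitting error is zero (Delattre and Fischer, 2020). Smola et al. (2001) and Meng and Eloyan (2021) add roughness penalties. Hiew et al. (2025), who record the existence problem as open, keep the conditional-mean property but replace the projection by a general coupling.

Our starting point is the principal manifold estimation (PME) framework of Meng and Perez (2026). They allow templates of general topology and prove that penalized minimizers exist and, under a separation condition, are consistent for their population counterparts. Their target depends on a tuning parameter, and their theorems do not assert that it is embedded or close to $\mathcal M$. We keep the general topology and return to the unpenalized definition (1.2).

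### 1.2 Contributions

#### 1.2.1 Existence in Every Dimension and Topology

Theorem 3.1 constructs an embedded principal manifold for model (1.1), isotopic to $\mathcal M$ and $O(\sigma^2)$-close to it in the $C^2$ norm. It holds for every small $\sigma$ outside a sparse set of *resonant* noise levels.

We combine high-order approximate solutions with the removal of resonant parameters. This strategy comes from Malchiodi and Montenegro (2002) and Mahmoudi et al. (2006), who study other equations. For unbounded noise our equation is also nonlocal, because the data reach the medial axis of the unknown manifold.

#### 1.2.2 Principal Curves at Every Small Noise Level

Theorem 3.2 removes the exceptional set for closed curves in $\mathbb R^D$ under Gaussian noise. The proof uses the nonlinear terms of the self-consistency equation. It adapts ideas of Birkhoff and Lewis (1934) and Weinstein (1978) on periodic orbits.

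#### 1.2.3 Uniqueness

Nonuniqueness is a standard objection to (1.2) (e.g., Meilă and Zhang, 2023). For bounded noise at a nonresonant level, Theorem 3.3 shows that a bound on derivatives singles out exactly one principal manifold near $\mathcal M$. The neighborhood does not shrink with $\sigma$.

#### 1.2.4 Estimation at the Parametric Rate

Theorem 4.1 estimates this manifold by an unpenalized estimating equation. For $d<4$, the range considered by Meng and Perez (2026), the Hausdorff error is $O_{\mathbb P}(N^{-1/2})$ and a functional central limit theorem holds. For $d\ge4$, every exponent below $1/2$ is attainable.

#### 1.2.5 Notation and Paper Organization

We write $|\cdot|$ for the Euclidean norm, $d_H$ for the Hausdorff distance, and $k=D-d$. Positive constants $c,C$ may change from line to line. They do not depend on $\sigma$, except in Theorem 4.1 and its proof, where $\sigma$ is fixed. The symbol $O(\sigma^\infty)$ means $O(\sigma^n)$ for every $n$. The Hölder exponent is $\alpha=1/2$ throughout.

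Section 2 gives preliminaries, Section 3 treats existence and uniqueness, and Section 4 treats estimation. Section 5 lists open questions. All proofs are in the Appendix.

## 2 Mathematical Preliminaries

### 2.1 The Latent-Variable Model

The following assumption is in force throughout.

**Assumption 1.** In (1.1), $\mathcal M\subset\mathbb R^D$ is a smooth, compact, connected submanifold without boundary, with $1\le d<D$. The variable $T$ has a smooth positive density $q$ on $\mathcal M$. Given $T=z$, the noise $\xi$ has mean zero and density $h(z,\cdot)$. The function $h$ is smooth, and it and all its derivatives decay faster than every power of $|\xi|$, uniformly in $z$.

We call the noise *bounded* if $h$ has compact support, and *Gaussian* if $\xi\sim\mathcal N(0,I_D)$ is independent of $T$. The density of $X$ is denoted by $\rho_\sigma$.

### 2.2 Normal Graphs

Let $T_m$ and $N_m$ be the tangent and normal spaces of $\mathcal M$ at $m$, and let $P_m$ be the orthogonal projection onto $N_m$. We write $\mathrm{II}$ for the second fundamental form, $H=\operatorname{tr}\mathrm{II}$ for the mean curvature vector, $S_\eta$ for the shape operator in the normal direction $\eta$, and $\nabla$ for the normal connection.

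A *normal field* is a map $v$ with $v(m)\in N_m$. Its *graph* is

$$\Gamma_v=f_v(\mathcal M),\qquad f_v(m)=m+v(m).$$

The *reach* of $\mathcal M$ is the largest radius within which nearest points on $\mathcal M$ are unique (Federer, 1959). If $v$ is $C^2$ and $\|v\|_\infty<\operatorname{reach}(\mathcal M)$, then $f_{tv}$ is a $C^2$ embedding for every $t\in[0,1]$. Hence $\Gamma_v$ is isotopic to $\mathcal M$. We consider only such fields.

### 2.3 Projection Indices

Lebesgue-almost every $x$ has a unique nearest point $f_v(\pi_v(x))$ on $\Gamma_v$. We call $\pi_v(x)$ the *projection index*.

**Definition 2.1.** A *principal manifold* of $X$ is a compact embedded $C^2$ submanifold without boundary that satisfies (1.2).

Let $z=f_v(m)$, and let $y$ be normal to $\Gamma_v$ at $z$. Expanding squares shows that $z$ is a nearest point to $z+y$ exactly when $\lambda_v(m,y)\le1$, where

$$\lambda_v(m,y)=\max\left\{0,\ \sup_{m'\ne m}\frac{2\langle f_v(m')-z,y\rangle}{|f_v(m')-z|^2}\right\}. \tag{2.1}$$

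Let $J_v$ be the Jacobian of $f_v$, and let $S^v_y$ be the shape operator of $\Gamma_v$. Define the *residual field*

$$\mathcal R(v)(m)=J_v(m)\int_{N_z\Gamma_v}\mathbf 1\{\lambda_v(m,y)\le1\}\,(P_my)\,\rho_\sigma(z+y)\det(I-S^v_y)\,dy. \tag{2.2}$$

The next lemma restates the variational characterization of Hastie and Stuetzle (1989) and the moment condition of Duchamp and Stuetzle (1996b) in our setting. We abbreviate $\mathcal D(\Gamma_v)$ to $\mathcal D(v)$.

**Lemma 2.1.** *The graph $\Gamma_v$ is a principal manifold if and only if $\mathcal R(v)=0$ almost everywhere. For normal fields $\psi$,*

$$\mathcal D(v+\psi)=\mathcal D(v)-2\int_{\mathcal M}\langle\mathcal R(v),\psi\rangle+o(\|\psi\|_{C^1}).$$

## 3 Self-Consistent Principal Manifolds

### 3.1 Existence

**Theorem 3.1.** *For every integer $b\ge1$, there are constants $\sigma_0,C>0$ and a set $\mathcal E\subset(0,\sigma_0)$ with*

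$$\operatorname{Leb}\big(\mathcal E\cap(0,t)\big)\le Ct^b\qquad\text{for all }t>0$$

*such that the following holds. For every $\sigma\in(0,\sigma_0)\setminus\mathcal E$, the vector $X$ has a principal manifold $\mathcal M_\sigma=\Gamma_{v_\sigma}$ with*

$$\|v_\sigma\|_{C^{2,\alpha}}\le C\sigma^2 .$$

*In particular, $\mathcal M_\sigma$ is isotopic to $\mathcal M$. For Gaussian noise, $v_\sigma=-\tfrac12\sigma^2H+O(\sigma^3)$.*

Since $b$ is arbitrary, the noise levels in $(0,t)$ that admit no principal manifold isotopic to $\mathcal M$ have outer measure smaller than every power of $t$ as $t\to0$. The last assertion extends to all manifolds the outward bias that Hastie and Stuetzle (1989) found for a circle.

The source of the set $\mathcal E$ is the linearization of $\mathcal R$. For Gaussian noise, its leading part is $-q(v+\sigma^2\Delta v)$. This Helmholtz operator is singular whenever $\sigma^{-2}$ is an eigenvalue of $-\Delta$, which happens along a sequence $\sigma\to0$. The implicit function theorem therefore cannot be applied at $\sigma=0$.

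### 3.2 Principal Curves

For curves under Gaussian noise, existence persists through the resonances.

**Theorem 3.2.** *Let $d=1$ and $D\ge2$, and let the noise be Gaussian. For every sufficiently small $\sigma>0$, the vector $X$ has a closed principal curve $\Gamma_v$ with*

$$\|v\|_\infty\le C\sigma^{3/2},\qquad\|v\|_{C^1}\le C\sigma^{1/2}.$$

*In particular, this curve is simple and has the knot type of $\mathcal M$.*

### 3.3 Uniqueness

The curves constructed for Theorem 3.2 oscillate at a wavelength of order $\sigma$, like the annulus solutions of Duchamp and Stuetzle (1996b). Thus closeness to $\mathcal M$ does not by itself imply uniqueness. We add a bound on derivatives and assume, as Meng and Perez (2026) do, that the data have compact support.

**Theorem 3.3.** *Let the noise be bounded, and put $\beta=b+2d+9$. In Theorem 3.1, one can choose $\mathcal E$ and $v_\sigma$ with the following additional properties.*

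1. *The field $v_\sigma$ is smooth, and $\|v_\sigma\|_{C^{\beta+d}}\le C\sigma^2$.*
2. *The second variation of $\mathcal D$ at $v_\sigma$ is given by a self-adjoint second-order operator $\mathcal J$ such that $-\mathcal J$ is strongly elliptic and $\ker\mathcal J=\{0\}$.*
3. *For every $R>0$, there are $\delta,\sigma_1>0$ such that, for $\sigma\in(0,\sigma_1)\setminus\mathcal E$, the manifold $\mathcal M_\sigma$ is the only principal manifold in*
$$\mathscr N=\{\Gamma_v:\ \|v\|_{C^\beta}\le R,\ \|v\|_\infty\le\delta\}.$$

## 4 Empirical Version

Fix a noise level $\sigma$ covered by Theorem 3.3(3), and let $X_1,\dots,X_N$ be independent copies of $X$. By Theorem 3.3(2), the second variation has infinitely many negative directions. We therefore estimate $\mathcal M_\sigma$ by a stationary point of the empirical fitting error.

### 4.1 The Estimating Equation

Let $\mathfrak M\subset\mathbb R^D$ be a smooth closed $d$-dimensional *template*. In this section, normal fields $u$, maps $f_u$, and indices $\pi_u$ are taken over $\mathfrak M$. Put $s=\beta+d$ and

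$$\mathscr U=\{u:\ \|u\|_{H^s}\le R_1,\ \|u\|_\infty\le\delta_1\},\qquad\delta_1<\operatorname{reach}(\mathfrak M).$$

We call the template *admissible* if $f_u(\mathfrak M)\in\mathscr N$ for every $u\in\mathscr U$, and $\mathcal M_\sigma=f_{u_*}(\mathfrak M)$ for an interior point $u_*$ of $\mathscr U$.

**Remark 4.1.** Admissibility requires only a fixed accuracy, independent of $N$ and $\sigma$. Given $R_0$, choose $R_1$ large, then $R$ large, and then $\delta_1$ small. By interpolation, the inverse function theorem, and Theorem 3.3(1), every smooth $\mathfrak M=\Gamma_{v_0}$ with $\|v_0\|_{C^{s+3}}\le R_0$ and $\|v_0\|_\infty\le\delta_1/2$ is admissible for small $\sigma\notin\mathcal E$.

Suppose that $\mathcal M$ belongs to a known class of smooth manifolds in a fixed ball, with reach bounded below and derivatives bounded above. Take a sufficiently fine finite Hausdorff net of this class. For small $\sigma\notin\mathcal E$, the member nearest to the sample is admissible with probability tending to one. Since the net is finite, the rates below also hold for this data-driven template.

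Let $V_\Lambda$ be the span of the eigenfields of $1+\nabla^*\nabla$ on the normal bundle of $\mathfrak M$ with eigenvalues at most $\Lambda^2$. The estimator is a field $\widehat u\in\mathscr U\cap V_\Lambda$ that solves

$$\frac1N\sum_{i=1}^N\big\langle X_i-f_{\widehat u}(\pi_{\widehat u}(X_i)),\ \psi(\pi_{\widehat u}(X_i))\big\rangle=0\qquad\text{for all }\psi\in V_\Lambda. \tag{4.1}$$

This is the fixed-point equation of the projection–adaptation algorithm of PME, with zero penalty and with the adaptation step restricted to $V_\Lambda$. It involves none of $q$, $h$, and $\sigma$. Set $\widehat u=0$ unless the solution exists and is unique, and put $\widehat{\mathcal M}=f_{\widehat u}(\mathfrak M)$.

### 4.2 Rate of Convergence and Asymptotic Normality

**Theorem 4.1.** *Let the template be admissible, and let $\Lambda=N^a$ with $0<a\le1/\{10(s+d)\}$. With probability tending to one, (4.1) has exactly one solution in $\mathscr U\cap V_\Lambda$. Moreover:*

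1. *If $d<4$, then $\sqrt N(\widehat u-u_*)$ converges weakly in $C(\mathfrak M;\mathbb R^D)$ to a centered Gaussian field, and*
$$d_H(\widehat{\mathcal M},\mathcal M_\sigma)=O_{\mathbb P}(N^{-1/2}).$$
2. *For every $d$, we have $d_H(\widehat{\mathcal M},\mathcal M_\sigma)=O_{\mathbb P}(N^{-1/2+a(s+d)})$.*

The limiting covariance, given in (A.11), does not depend on $a$. For $d<4$, the choice of model complexity within this range therefore has no first-order effect. The rate $N^{-1/2}$ cannot be improved when $\rho_\sigma$ has finite Fisher information, because translating $X$ translates $\mathcal M_\sigma$.

## 5 Conclusion and Future Research

Under the manifold hypothesis, the original definition of a principal manifold has solutions of every dimension and topology. For bounded noise at a small nonresonant level, it also identifies a unique regular target that can be estimated at a parametric or nearly parametric rate.

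Several questions are not settled here. First, we do not treat arbitrary distributions, large noise, or latent manifolds with boundary. Second, outside the setting of Theorem 3.2, we do not know whether existence can fail at resonant noise levels. Third, for unbounded noise we obtain $C^2$ manifolds, whereas Hastie and Stuetzle (1989) ask for $C^\infty$ curves, and we prove neither uniqueness nor a rate of estimation. Finally, we make no claim that the projection–adaptation iteration converges to the solution of (4.1).

## Appendix A: Mathematical Proofs

### A.1 Proof of the Result in Section 2

**Proof of Lemma 2.1.** On the set $\{\lambda_v(m,y)\le1\}$, the map $(m,y)\mapsto f_v(m)+y$ covers almost every point of $\mathbb R^D$ exactly once. Its Jacobian is $J_v\det(I-S^v_y)$, which is nonnegative there by the second-order condition for a nearest point. The area formula gives

$$\mathbb E\big\langle X-f_v(\pi_v(X)),\psi(\pi_v(X))\big\rangle=\int_{\mathcal M}\langle\mathcal R(v),\psi\rangle.$$

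It also shows that (1.2) is equivalent to the vanishing of (2.2) with $P_m$ omitted. Since $\Gamma_v$ is transverse to $N_m$, the map $P_m$ is injective on $N_z\Gamma_v$. This proves the first assertion.

Let $m$ and $m'$ be nearest indices of $x$ for $v$ and $v+\psi$. The change in squared distance lies between

$$-2\langle x-f_v(m'),\psi(m')\rangle\quad\text{and}\quad-2\langle x-f_v(m),\psi(m)\rangle+|\psi(m)|^2.$$

If $m$ is unique, then $m'\to m$ as $\|\psi\|_\infty\to0$. Dominated convergence gives the expansion. ∎

### A.2 Proofs of the Results in Section 3.1

We split $\mathcal R$ into a differential operator and a small nonlocal remainder. Put $r_0=\operatorname{reach}(\mathcal M)/100$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,r_0]$, and zero on $[2r_0,\infty)$. Define $\mathcal R_0$ by replacing the indicator in (2.2) with $\chi(|y|)$, and put

$$\mathcal T=\mathcal R-\mathcal R_0.$$

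Write $p=\nabla v(m)$ and $U=I-S_{v(m)}$, so that $df_v=U+p$. Fix $c_0\le r_0/2$ so small that $\|v\|_{C^1}\le c_0$ implies $\|U^{-1}p^\top\|\le1/2$, and $\|v\|_{C^2}\le c_0$ implies $\operatorname{reach}(\Gamma_v)>2r_0$.

The normal vectors of $\Gamma_v$ at $f_v(m)$ are

$$y(\eta)=\eta-U^{-1}p^\top\eta,\qquad\eta\in N_m.$$

We have $J_v^2=\det(U^2+p^\top p)$, and $\eta\mapsto y(\eta)$ has Jacobian $J_v/\det U$. The Hessian of $f_v$ has component $\mathrm{II}(\cdot,U\cdot)+\nabla^2v$ in $N_m$. Its component in $T_m$ is linear in $(v,p)$. Therefore

$$J_v\det(I-S^v_y)\,dy=\frac{\det\big(U^2+p^\top p-\langle\eta,\nabla^2v\rangle-S_\eta-B\eta\big)}{\det U}\,d\eta, \tag{A.1}$$

where $B=B(m,v,p)$ is smooth and $B=O(|v|+|p|^2)$.

We also need a cone estimate. Let $x^{\mathrm t}$ and $x^\perp$ be the components of $x$ in $T_m$ and $N_m$. If $|x|\le3r_0$ and $|x^{\mathrm t}|\le|x^\perp|$, then

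$$|m+x-z|\ge c\,(|x|+|z-m|)\qquad\text{for all }z\in\mathcal M. \tag{A.2}$$

This is immediate when $|z-m|\ge2|x|$. Otherwise, take normal components and use the inequality $|P_m(z-m)|\le|z-m|^2/\{2\operatorname{reach}(\mathcal M)\}$ (Federer, 1959, Theorem 4.18).

**Lemma A.1.** *We can write*

$$F_\sigma(w):=\sigma^{-1}\mathcal R_0(\sigma w)=\Phi(m,\sigma,w,\sigma\nabla w,\sigma^2\nabla^2w),$$

*where $\Phi(m,\sigma,w,p,Q)$ is smooth up to $\sigma=0$ for $|p|\le c_0$ and $(w,Q)$ in any bounded set. Let $\Sigma_m$ be the positive definite covariance of $P_m\xi$ on $N_m$, given $T=m$. Then*

$$\Phi(m,0,w,p,0)=-q\det(I+p^\top p)\,w,\qquad\partial_Q\Phi(m,0,0,0,0)Q=-q\,\Sigma_m\operatorname{tr}Q. \tag{A.3}$$

*For Gaussian noise, $\partial_\sigma\Phi(m,0,0,0,0)=-qH/2$. If in addition $d=1$ and a prime denotes the arclength derivative, then*

$$-\frac\Phi q=(1+|p|^2)w+Q+\langle w,Q\rangle w+\frac\sigma2H+\sigma\frac{q'}qp+O\big(\sigma^2+\sigma|(w,p,Q)|^2\big). \tag{A.4}$$

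**Proof.** Define

$$g(m,\sigma,x)=\sigma^k\rho_\sigma(m+\sigma x)=\sigma^{-d}\int_{\mathcal M}h\Big(z,x-\frac{z-m}\sigma\Big)q(z)\,dz.$$

Rescaling $\eta$ in (A.1) gives, with $U=I-\sigma S_w$ and $B=B(m,\sigma w,p)$,

$$\Phi=\int_{N_m}\eta\,\chi(\sigma|y(\eta)|)\,g\big(m,\sigma,w+y(\eta)\big)\,\frac{\det\big(U^2+p^\top p-\langle\eta,Q\rangle-\sigma S_\eta-\sigma B\eta\big)}{\det U}\,d\eta. \tag{A.5}$$

By (A.2), on the support of the cutoff the second argument of $h$ has norm at least $c(|\eta|+|z-m|/\sigma)-|w|$.

Split the integral defining $g$ with a fixed smooth cutoff around $z=m$. The part away from $m$ is $O(\sigma^\infty)$ and decays rapidly in $\eta$, as do all its derivatives. In the part near $m$, substitute $z=\exp_m(\sigma u)$, which cancels $\sigma^{-d}$. The function

$$\frac{\exp_m(\sigma u)-m}\sigma=u+\frac\sigma2\mathrm{II}(u,u)+O(\sigma^2|u|^3)$$

is smooth up to $\sigma=0$, with derivatives of polynomial growth in $u$. Hence all derivatives of the integrand decay rapidly in $(u,\eta)$, uniformly in $\sigma$. This proves smoothness.

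At $\sigma=0$, we have $g(m,0,x)=q(m)\int_{T_m}h(m,x-u)\,du$. This is $q(m)$ times the conditional density of $P_m\xi$ at $x^\perp$, and that density has mean zero. Now (A.3) follows from (A.5).

For Gaussian noise, let $\gamma$ be the standard Gaussian density on $N_m$. The same substitution gives $g(m,0,x)=q\gamma(x^\perp)$ and

$$\partial_\sigma g(m,0,x)=\gamma(x^\perp)\Big\{\frac q2\big\langle x^\perp,H+\mathrm{II}(x^{\mathrm t},x^{\mathrm t})\big\rangle+\langle\nabla q,x^{\mathrm t}\rangle\Big\}.$$

At $(w,p,Q)=0$, this contributes $qH/2$ to $\partial_\sigma\Phi$, and the determinant contributes $-qH$.

Finally, let $d=1$. At $\sigma=0$, (A.5) equals

$$q\int\eta\,\gamma(w+\eta)\big(1+|p|^2-\langle\eta,Q\rangle\big)\,d\eta=-q\big\{(1+|p|^2)w+Q+\langle w,Q\rangle w\big\}.$$

Modulo terms of order $|(w,p,Q)|^2$, its $\sigma$-derivative at zero is

$$\int\eta\,\gamma(w+\eta)\Big\{\frac q2\langle w+\eta,H\rangle(1-\langle\eta,Q\rangle)-q'\langle p,\eta\rangle-q\langle w+\eta,H\rangle\Big\}d\eta.$$

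Odd Gaussian moments vanish, so this equals $-qH/2-q'p$ to the same accuracy. This proves (A.4). ∎

**Lemma A.2.** *Let $\mathscr S_\sigma=\{v:\|v\|_\infty\le\sigma,\ \|v\|_{C^1}\le c_0,\ \|v\|_{C^2}\le\sigma^{-2/3}\}$. For every $n$, all small $\sigma$, and all $v,\tilde v\in\mathscr S_\sigma$, the field $\mathcal T(v)$ is continuous and*

$$\|\mathcal T(v)\|_\infty\le C_n\sigma^n,\qquad\|\mathcal T(v)-\mathcal T(\tilde v)\|_\infty\le C_n\sigma^n\|v-\tilde v\|_{C^2},$$

$$\|\mathcal T(v)\|_{C^{0,\alpha}}\le C_n\sigma^n\big(1+\|v\|_{C^{2,\alpha}}\big).$$

**Proof.** *Step 1: The function $\lambda_v$.* Work in a chart around a point $m_0$, with an orthonormal frame of the normal bundle. Fix a unit vector $\eta$ in this frame, and put $\lambda=\lambda_v(m,y(\eta))$. The maps $f_v$ are uniformly bi-Lipschitz. Since $y(\eta)\perp df_v(m)$, the quotient in (2.1) at $m'=m+u$ is

$$\frac{2\int_0^1(1-t)\langle D^2f_v(m+tu)[\hat u,\hat u],y(\eta)\rangle\,dt}{\big|\int_0^1Df_v(m+tu)\hat u\,dt\big|^2},\qquad\hat u=\frac u{|u|}.$$

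Uniformly in $u$, this quotient has three properties:

- It is bounded by $C\sigma^{-2/3}$.
- It is Lipschitz in $v\in C^2$ with constant $C\sigma^{-2}$.
- It is $\alpha$-Hölder in $m$ with constant $C\sigma^{-2}(1+\|v\|_{C^{2,\alpha}})$.

The same bounds hold directly for a fixed $m'$ away from $m$. For a small fixed $r$ and $|m-m_0|\le r$, the supremum in (2.1) may be taken over the two families $0<|u|\le3r$ and $|m'-m_0|\ge2r$. Neither family depends on $m$ or $v$, so $\lambda$ has the same three properties.

*Step 2: The remainder.* In polar coordinates, $\mathcal T(v)(m)=\int_{|\eta|=1}\Theta\,d\eta$, where

$$\Theta=\int_0^\infty\big\{\mathbf 1(t\lambda\le1)-\chi(t|y(\eta)|)\big\}\,\rho_\sigma\big(f_v(m)+ty(\eta)\big)\,W\,dt.$$

By (A.1), $W$ is smooth in $(m,v,p,\eta)$ and polynomial in $(t,\nabla^2v)$.

The factor in braces vanishes unless $t\ge c\sigma^{2/3}$. Where it is nonzero, the point $x=f_v(m)+ty(\eta)$ satisfies $\operatorname{dist}(x,\mathcal M)\ge c_1t$ for a constant $c_1>0$. Indeed, if $t\lambda\le1$, this distance is at least $t-\sigma$. If $t|y(\eta)|\le2r_0$, we use (A.2).

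We may therefore replace $\rho_\sigma(x)$ in $\Theta$ by

$$\tilde\rho(x,t)=\sigma^{-D}\int_{\mathcal M}\Big\{1-\chi\Big(\frac{2r_0|x-z|}{c_1t}\Big)\Big\}\,h\Big(z,\frac{x-z}\sigma\Big)q(z)\,dz.$$

For all $x$ and all $t\ge\sigma$, this function and its $x$-gradient are at most $C_n\sigma^{-D-1}(\sigma/t)^n$, for every $n$.

After this replacement, regard $\Theta$ as a function of the independent variables $(m,v,p,\nabla^2v,\lambda)$, with $0\le\lambda\le C\sigma^{-2/3}$. Then $\Theta$ and its first derivatives are $O(\sigma^\infty)$. This includes $\partial_\lambda\Theta=-(t^2\tilde\rho W)|_{t=1/\lambda}$. Composing with Step 1 gives the three estimates. Continuity follows by approximating $v$ in $C^2$ with smooth fields. ∎

**Proof of Theorem 3.1.** Put $n_j=b+2d+j+3$ for $j\ge0$. Let $\beta$ be as in Theorem 3.3, and fix $K=2n_{\beta+d}+2$.

*Step 1: An approximate solution.* Let $\bar w=\sum_{i=1}^K\sigma^iw_i$ with smooth normal fields $w_i$. By (A.3), $F_\sigma(\bar w)$ vanishes at $\sigma=0$. The coefficient of $\sigma^i$ in its Taylor expansion is $-qw_i$ plus a smooth field determined by $w_1,\dots,w_{i-1}$. We choose the $w_i$ recursively so that $F_\sigma(\bar w)=O(\sigma^{K+1})$ in every $C^j$ norm. For Gaussian noise, $w_1=-H/2$.

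*Step 2: The linearization.* Let

$$L_\sigma\phi=\Phi_w\phi+\sigma\Phi_p\nabla\phi+\sigma^2\Phi_Q\nabla^2\phi$$

be the derivative of $F_\sigma$ at $\bar w$.

Put $G(t)=\int_0^t2r\chi(r)\,dr$. When $\|v\|_{C^2}<c_0$, the reach of $\Gamma_v$ exceeds $2r_0$. The proof of Lemma 2.1 then shows that $-2\mathcal R_0(v)$ is the $L^2$ gradient of $\mathbb E\,G(\operatorname{dist}(X,\Gamma_v))$. By the symmetry of second derivatives, $L_\sigma$ is symmetric in $L^2(\mathcal M)$.

By (A.3), the coefficients at $\sigma=0$ are $\Phi_w=-qI$, $\Phi_p=0$, and $\Phi_Q=-q\Sigma_m\operatorname{tr}$. Consequently,

$$\mathcal A_\sigma=\Phi_Q\nabla^2+\sigma^{-1}\Phi_p\nabla$$

is uniformly strongly elliptic, with coefficients smooth on $\mathcal M\times[0,\sigma_0]$. For a large constant $C_0$, define the quadratic forms

$$\mathfrak a_\sigma(\phi)=\int\langle\mathcal A_\sigma\phi+C_0\phi,\phi\rangle,\qquad\mathfrak b_\sigma(\phi)=\int\langle-\Phi_w\phi+C_0\sigma^2\phi,\phi\rangle.$$

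The quadratic form of $L_\sigma$ is $\sigma^2\mathfrak a_\sigma-\mathfrak b_\sigma$. For small $\sigma_0$, integration by parts gives

$$\mathfrak a_\sigma\asymp\|\cdot\|_{H^1}^2,\qquad\mathfrak b_\sigma\asymp\|\cdot\|_{L^2}^2,\qquad|\partial_\sigma\mathfrak a_\sigma|\le C\mathfrak a_\sigma,\qquad|\partial_\sigma\mathfrak b_\sigma|\le C\mathfrak b_\sigma.$$

*Step 3: The resonant set.* Let $\mu_1(\sigma)\le\mu_2(\sigma)\le\cdots$ be the eigenvalues of $\mathfrak a_\sigma$ relative to $\mathfrak b_\sigma$. By the min–max principle, $\log\mu_i$ is Lipschitz in $\sigma$, uniformly in $i$. Comparison with $1+\nabla^*\nabla$ and Weyl's law give $\mu_i\ge ci^{2/d}$. Define

$$\mathcal E=\{\sigma\in(0,\sigma_0):\ |\sigma^2\mu_i(\sigma)-1|<\sigma^{b+d}\text{ for some }i\}.$$

On $[t,2t]\cap(0,\sigma_0)$, the function $\log(\sigma^2\mu_i)$ increases at a rate of at least $2/\sigma-C\ge1/(2t)$. Each $i$ therefore contributes measure at most $Ct^{b+d+1}$. Only $O(t^{-d})$ indices contribute. Summing over dyadic intervals proves the bound on $\mathcal E$.

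Let $\sigma\notin\mathcal E$. Expansion in the eigenbasis gives $\|\phi\|_{L^2}\le C\sigma^{-b-d}\|L_\sigma\phi\|_{L^2}$. Being self-adjoint, elliptic, and injective, $L_\sigma$ is invertible. The Schauder estimate for strongly elliptic systems (Giaquinta and Martinazzi, 2012, Chapter 5) gives

$$\|\phi\|_{C^{j+2,\alpha}}\le C\big(\|\mathcal A_\sigma\phi\|_{C^{j,\alpha}}+\|\phi\|_{C^{j,\alpha}}\big)\le C\sigma^{-2}\big(\|L_\sigma\phi\|_{C^{j,\alpha}}+\|\phi\|_{C^{j,\alpha}}\big).$$

Apply the interpolation inequality

$$\|\phi\|_{C^{j,\alpha}}\le C\varepsilon^2\|\phi\|_{C^{j+2,\alpha}}+C\varepsilon^{-j-\alpha-d/2}\|\phi\|_{L^2}$$

with $\varepsilon$ a small multiple of $\sigma$. We obtain

$$\|L_\sigma^{-1}\|_{C^{j,\alpha}\to C^{j+2,\alpha}}\le C_j\sigma^{-n_j}. \tag{A.6}$$

*Step 4: An exact solution.* Put $\mathcal Q(\phi)=F_\sigma(\bar w+\phi)-F_\sigma(\bar w)-L_\sigma\phi$. By Lemma A.1, for small $\phi$ and $\tilde\phi$,

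$$\|\mathcal Q(\phi)-\mathcal Q(\tilde\phi)\|_{C^{j,\alpha}}\le C\big(\|\phi\|_{C^{j+2,\alpha}}+\|\tilde\phi\|_{C^{j+2,\alpha}}\big)\|\phi-\tilde\phi\|_{C^{j+2,\alpha}}.$$

The equation $\mathcal R(\sigma(\bar w+\phi))=0$ is equivalent to

$$\phi=-L_\sigma^{-1}\big\{F_\sigma(\bar w)+\mathcal Q(\phi)+\sigma^{-1}\mathcal T(\sigma(\bar w+\phi))\big\}. \tag{A.7}$$

Consider the ball $\|\phi\|_{C^{2,\alpha}}\le\sigma^{n_0+1}$, which is convex and compact in $C^2$. On this ball, Lemma A.2 shows that the expression in braces has $C^{0,\alpha}$ norm $O(\sigma^{2n_0+2})$. By (A.6), the right side of (A.7) maps the ball into itself.

This map is continuous from $C^2$ to $L^2$, by Lemma A.2 and the $L^2$ bound on $L_\sigma^{-1}$. Since it takes values in a $C^2$-compact set, it is continuous into $C^2$. Schauder's fixed-point theorem gives a solution $\phi$. By Lemma 2.1, the field $v_\sigma=\sigma(\bar w+\phi)$ has all the stated properties. ∎

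### A.3 Proof of the Result in Section 3.2

**Proof of Theorem 3.2.** Parameterize $\mathcal M$ by arclength $t\in[0,\ell]$, and choose a parallel orthonormal normal frame. Normal fields become functions $w:\mathbb R\to\mathbb R^k$ with $w(t+\ell)=\Omega w(t)$, where $\Omega\in SO(k)$ is fixed.

Every sequence $\sigma\to0$ has a subsequence along which $e^{i\ell/\sigma}\to e^{i\omega}$ for some $\omega\in[0,2\pi)$. It suffices to prove the conclusion for all small $\sigma$ in such a subsequence, with $C$ independent of $\omega$. Choose $\nu=\sigma^{-1}+o(1)$ with $e^{i\nu\ell}=e^{i\omega}$, and put $\theta=\nu t$. A dot denotes the complex *bilinear* product on $\mathbb C^k$.

*Step 1: Averaging.* We first study the forced equation

$$F_\sigma(w)+\sigma^{3/2}q\,\{\operatorname{Re}(Ze^{i\theta})+\varepsilon\}=0. \tag{A.8}$$

Here $\varepsilon$ is a continuous normal field with $\|\varepsilon\|_\infty\le\sigma$. The smooth function $Z$ will range over a bounded subset of a fixed finite-dimensional space.

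Write $w=-\sigma H/2+\sqrt\sigma\,x_0$, and put $x_1=\sigma x_0'$ and $x_2=\sigma x_1'$. By (A.4), for bounded $(x_0,x_1,x_2)$,

$$-\frac{F_\sigma(w)}{q\sqrt\sigma}=x_0+x_2+\sigma\Big\{|x_1|^2x_0+\langle x_0,x_2\rangle x_0+\frac{q'}qx_1\Big\}+O(\sigma^{3/2}).$$

The remainder is smooth in $(t,\sqrt\sigma,x_0,x_1,x_2)$, so its $x$-derivatives obey the same bound. Solving (A.8) for $x_2$ gives $x_2=-x_0+\sigma f$, with

$$f=(|x_0|^2-|x_1|^2)x_0-\frac{q'}qx_1+\operatorname{Re}(Ze^{i\theta})+\varepsilon+O(\sqrt\sigma).$$

Define $A(t)\in\mathbb C^k$ by $x_0-ix_1=Ae^{i\theta}$. Then $|x_0|^2-|x_1|^2=\operatorname{Re}\{(A\cdot A)e^{2i\theta}\}$. Equation (A.8), together with the condition that the curve closes up, becomes

$$A'=-ie^{-i\theta}f+i(\sigma^{-1}-\nu)A,\qquad e^{i\omega}A(\ell)=\Omega A(0). \tag{A.9}$$

Dropping the $o(1)$ terms and averaging over $\theta$ gives

$$A'=-\frac{q'}{2q}A-\frac i4(A\cdot A)\bar A-\frac i2Z,\qquad e^{i\omega}A(\ell)=\Omega A(0). \tag{A.10}$$

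We use the first-order averaging theorem: for a smooth vector field that is periodic in a fast phase $\nu t$, solutions of the initial value problem converge uniformly on bounded intervals, as $\nu\to\infty$, to bounded solutions of the phase-averaged equation (Sanders et al., 2007, Chapter 2). By Gronwall's inequality, additional $o(1)$ terms do not affect this conclusion.

Apply this also to the variational equations. The solutions of the differential equation in (A.9) converge to those in (A.10), together with their first derivatives in $(A(0),Z)$, uniformly in $t$ and $\varepsilon$. Gronwall's inequality also shows that they are uniformly Lipschitz in $\varepsilon$.

*Step 2: A nondegenerate family of averaged solutions.* We construct a compact manifold $\mathcal K$ of solutions of (A.10) with $Z=0$ that has the following property: at each $A_0\in\mathcal K$, the solutions of the linearized boundary value problem are exactly $T_{A_0}\mathcal K$.

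Put $Y=\sqrt q\,A$ and $d\tau=dt/(4q)$, with $\tau\in[0,\tau_1]$. The problem becomes

$$\partial_\tau Y=-i(Y\cdot Y)\bar Y,\qquad e^{i\omega}Y(\tau_1)=\Omega Y(0).$$

It is invariant under the compact group generated by the unit complex scalars and the orthogonal matrices commuting with $\Omega$. We take $\mathcal K$ to be the orbit of one solution. By invariance, it is enough to check the linearization at that solution.

If $k=1$, then $\Omega=1$ and $Y(\tau)=Y(0)e^{-i|Y(0)|^2\tau}$. Choose $\tau_1|Y(0)|^2=\omega+2\pi$. The linearized boundary condition forces the variation of $|Y(0)|$ to vanish. Only the phase rotation remains, as required.

If $k\ge2$, there is a plane $E$ on which $\Omega$ acts as a rotation through some angle $\vartheta$. Choose a basis $e_+$, $e_-=\bar e_+$ of $E\otimes\mathbb C$ with

$$\Omega e_\pm=e^{\pm i\vartheta}e_\pm,\qquad e_\pm\cdot e_\pm=0,\qquad e_+\cdot e_-=1.$$

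For $Y=c_+e_++c_-e_-$, the equation reads $\partial_\tau c_\pm=-2i|c_\mp|^2c_\pm$. The boundary condition holds if

$$2\tau_1|c_\mp|^2\equiv\omega\mp\vartheta\pmod{2\pi}.$$

Choose such a solution with $0<|c_+|<|c_-|\le C$, where $C$ is independent of $\omega$.

The linearized problem splits into components in $E$ and $E^\perp$. In $E$, the boundary condition forces the variations of $|c_+|$ and $|c_-|$ to vanish. The two remaining phase rotations are generated by scalars and by rotations of $E$, so they are tangent to the orbit.

In $E^\perp$, the linearized equation is $\partial_\tau W=-i(Y\cdot Y)\bar W$. It is solved by $W=\Xi Y$ for every real linear map $\Xi:E\to E^\perp$. Since $|c_+|\ne|c_-|$, the real and imaginary parts of $Y(0)$ span $E$, so these are all of its solutions. Such a solution satisfies the boundary condition exactly when $\Xi\Omega=\Omega\Xi$ on $E$. In that case, extend $\Xi$ by zero on $E^\perp$. The skew matrix $\Xi-\Xi^\top$ commutes with $\Omega$, so $\Xi Y$ is tangent to the orbit. This proves the required property. The orbit spans a finite-dimensional space of functions, as needed in Step 1.

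*Step 3: Reduction to $\mathcal K$.* For $A_0\in\mathcal K$, we seek a solution of (A.9) with

$$Z\in T_{A_0}\mathcal K,\qquad A-A_0\perp T_{A_0}\mathcal K,$$

where orthogonality refers to the real $L^2$ product. The boundary and orthogonality conditions form a square finite-dimensional system for $(A(0),Z)$.

For the averaged equation, $(A_0(0),0)$ is a solution with invertible Jacobian. To see this, rewrite (A.10) as

$$i\sqrt q\,(\sqrt q\,A)'-\frac q4(A\cdot A)\bar A=\frac q2Z.$$

The first term is symmetric under the boundary condition, and $(A\cdot A)\bar A$ is the gradient of $|A\cdot A|^2/4$. Hence the linearization of the left side is symmetric, with kernel $T_{A_0}\mathcal K$. Pairing the linearized equation with $Z$ gives $\int q|Z|^2=0$. The variation of $A$ then lies in $T_{A_0}\mathcal K$ and is orthogonal to it, so it vanishes.

By Step 1, the compactness of $\mathcal K$, and the implicit function theorem, the exact system has a unique solution near $(A_0(0),0)$ for every $(A_0,\varepsilon)$ and all small $\sigma$. This solution is uniformly Lipschitz in $\varepsilon$. The map $A_0\mapsto A-A_0$, with values in $C[0,\ell]$, tends to zero in $C^1(\mathcal K)$, uniformly in $\varepsilon$.

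The corresponding normal field is

$$v=-\tfrac12\sigma^2H+\sigma^{3/2}\operatorname{Re}(Ae^{i\theta}).$$

It is $C^2$ on the closed curve and satisfies $\|v\|_{C^j}\le C\sigma^{3/2-j}$ for $j=0,1,2$. Thus $v\in\mathscr S_\sigma$. As a map into $C^2$, it is Lipschitz in $(A_0,\varepsilon)$ with constant $O(\sigma^{-1/2})$.

By Lemma A.2, the map $\varepsilon\mapsto\sigma^{-5/2}\mathcal T(v)/q$ is a contraction of the ball $\|\varepsilon\|_\infty\le\sigma$. Its fixed point is Lipschitz in $A_0$ with constant $O(\sigma^\infty)$. With this choice of $\varepsilon$, equation (A.8) gives a family $v[A_0]$ such that

$$\mathcal R(v[A_0])=-\sigma^{5/2}q\operatorname{Re}(Ze^{i\theta}),\qquad Z\in T_{A_0}\mathcal K.$$

The map $A_0\mapsto A-A_0$ still has a Lipschitz constant $\kappa_\sigma$ that tends to zero.

*Step 4: The multiplier vanishes.* Choose $A_0$ to maximize $\mathcal D(v[A_0])$ on the compact manifold $\mathcal K$, and suppose that $Z\ne0$ there. Take a smooth path $A_r$ in $\mathcal K$ that starts at $A_0$ with velocity $Z$. By Lemma 2.1, as $r\downarrow0$,

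$$\mathcal D(v[A_r])-\mathcal D(v[A_0])=2\sigma^4r\Big\{\int_0^\ell q\,|\operatorname{Re}(Ze^{i\theta})|^2dt+O\big(\kappa_\sigma\|Z\|_{L^2}^2\big)\Big\}+o(r).$$

By the Riemann–Lebesgue lemma, the ratio of this integral to $\int q|Z|^2$ tends to $1/2$ as $\sigma\to0$, uniformly on the finite-dimensional span of $\mathcal K$. The expression in braces is therefore bounded below by $c\|Z\|_{L^2}^2$ for small $\sigma$, which contradicts maximality. Hence $Z=0$ and $\mathcal R(v[A_0])=0$. Lemma 2.1 completes the proof. ∎

### A.4 Proof of the Result in Section 3.3

**Proof of Theorem 3.3.** Let $\|v\|_{C^2}\le c_0$, and let $\sigma$ be small. Then the support of $X$ lies within $r_0$ of $\Gamma_v$, whose reach exceeds $2r_0$. Hence $\mathcal R(v)=\mathcal R_0(v)$.

*Assertion 1.* Take $j=\beta+d-2$. The remainder $\mathcal T$ is absent from (A.7). By (A.6), the right side of (A.7) is a contraction of the ball $\|\phi\|_{C^{j+2,\alpha}}\le\sigma^{n_j+1}$. Its fixed point gives $v_\sigma=\sigma w_\sigma$ with the stated bound. Differentiating the smooth elliptic system $F_\sigma(w_\sigma)=0$ and applying Schauder estimates repeatedly shows that $w_\sigma$ is smooth.

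*Assertion 2.* Let $\tilde L_\sigma$ be the derivative of $F_\sigma$ at $w_\sigma$. It is symmetric and strongly elliptic, and $\mathcal J=-2\tilde L_\sigma$. As an operator from $C^{2,\alpha}$ to $C^{0,\alpha}$, it differs from $L_\sigma$ by $O(\sigma^{n_0+1})$. It is therefore invertible, with inverse of norm at most $C\sigma^{-n_0}$.

*Assertion 3.* By interpolation, we can choose $\delta$ so that $\Gamma_v\in\mathscr N$ implies $\|v\|_{C^2}<c_0$. Suppose that $\Gamma_v\in\mathscr N$ is principal. The continuous field $\mathcal R_0(v)$ then vanishes everywhere.

We first show that $\|v\|_\infty\le C\sigma$. Let $m$ maximize $|v|$. Then $p^\top v(m)=0$, so $v(m)$ is normal to $\Gamma_v$ at $z=f_v(m)$. Thus the affine normal space of $\Gamma_v$ at $z$ passes through $m$.

By (A.2), every point $z+y$ that contributes to $\mathcal R_0(v)(m)$ lies within $C\sigma$ of $m$. For such points, $P_my=-v(m)+O(\sigma)$. The weights are nonnegative. Their total is positive, because $g(m,\sigma,y(\eta))\to g(m,0,\eta)$ uniformly for bounded $\eta$, and the limit has integral $q(m)>0$. Hence $|v(m)|\le C\sigma$.

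Write $v=\sigma w$, so that $w$ is bounded. Interpolation gives $\sigma\nabla w=\nabla v=O(\sqrt\sigma)$, and $\sigma^2\nabla^2w=O(\sigma)$. By (A.3), $0=F_\sigma(w)=-qw+O(\sqrt\sigma)$. Therefore $w=O(\sqrt\sigma)$.

Put $\phi=w-w_\sigma$, and subtract the two equations. Along the segment between the two sets of arguments, $\Phi_w=-qI+O(\sqrt\sigma)$. Interpolation and Young's inequality then give

$$\|\phi\|_\infty\le C\big(\sigma\|\phi\|_{C^1}+\sigma^2\|\phi\|_{C^2}\big)\le\tfrac12\|\phi\|_\infty+C\sigma^\beta\|\phi\|_{C^\beta}.$$

Since $\|\phi\|_{C^\beta}\le C/\sigma$, we obtain $\|\phi\|_\infty\le C\sigma^{\beta-1}$. Interpolating once more,

$$\|\phi\|_{C^3}\le C\sigma^{\beta-4}=C\sigma^{n_0+2}.$$

Finally, Taylor expansion of $F_\sigma(w_\sigma+\phi)=0$ and the bound on $\tilde L_\sigma^{-1}$ give

$$\|\phi\|_{C^{2,\alpha}}\le C\sigma^{-n_0}\|\phi\|_{C^{2,\alpha}}^2\le C\sigma^2\|\phi\|_{C^{2,\alpha}}.$$

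Thus $\phi=0$ for small $\sigma$. ∎

### A.5 Proof of the Result in Section 4

**Proof of Theorem 4.1.** All fields are now defined over $\mathfrak M$, and Sobolev norms are defined by powers of $1+\nabla^*\nabla$. Let $P_\Lambda$ be the $L^2$ projection onto $V_\Lambda$. Then $\dim V_\Lambda\le C\Lambda^d$, and $\|\psi\|_{H^j}\le\Lambda^j\|\psi\|_{L^2}$ on $V_\Lambda$.

Put $\varrho(x,u)=\operatorname{dist}(x,f_u(\mathfrak M))^2$, and let $\mathcal D(u)$ and $\mathcal D_N(u)$ be its population and sample means. For $u\in\mathscr U$, the support of $X$ lies within half the reach of $f_u(\mathfrak M)$, by the choice of $\mathscr N$ in Section A.4. Nearest points are therefore unique and uniformly nondegenerate. Since $H^s\subset C^4$, the implicit function theorem shows that $\varrho(x,\cdot)$ has three uniformly bounded derivatives on $\mathscr U\subset H^s$. Equation (4.1) states that $P_\Lambda\mathcal D_N'(\widehat u)=0$.

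*Step 1: The population Hessian.* Variations of $\mathcal M_\sigma$ written over $\mathfrak M$ and over $\mathcal M$ correspond through a smooth bundle isomorphism, determined by equality of their components normal to $\mathcal M_\sigma$. At a critical point, the second variations agree under this correspondence. Hence Theorem 3.3(2) also holds for the operator of $\mathcal D''(u_*)$, which we again denote by $\mathcal J$.

By (A.1), $\mathcal D'(u)$ is a smooth function of $(m,u,\nabla u,\nabla^2u)$. Integration by parts shows that $\mathcal D''(u)$, as a bilinear form on $H^1$, depends continuously on $u\in C^4$.

We use the following stability theorem. If a bounded form on $H^1$ satisfies Gårding's inequality and has trivial kernel, then its Galerkin problems on increasing subspaces with dense union are eventually solvable, with uniformly bounded solution operators $H^{-1}\to H^1$ (Schatz, 1974). Applied to $-\mathcal J$, this gives such a bound for

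$$G_\Lambda=(P_\Lambda\mathcal J|_{V_\Lambda})^{-1}P_\Lambda.$$

For $f\in L^2$ and $\psi=\mathcal J^{-1}f\in H^2$, it follows that

$$\|G_\Lambda f-P_\Lambda\psi\|_{H^1}=\|G_\Lambda\mathcal J(\psi-P_\Lambda\psi)\|_{H^1}\le C\Lambda^{-1}\|f\|_{L^2}.$$

Therefore $G_\Lambda:L^2\to H^2$ is uniformly bounded. By symmetry, so is $G_\Lambda:H^{-2}\to L^2$. By density, $G_\Lambda f\to\mathcal J^{-1}f$ in $L^2$ for every $f\in H^{-2}$.

*Step 2: Uniform sampling error.* In an $L^2$-orthonormal basis of $V_\Lambda$, the entries of the gradient and Hessian of $\varrho(x,\cdot)$ are bounded by $C\Lambda^{2s}$. They are Lipschitz in $u\in H^s$ with the same constant. The set $\mathscr U\cap V_\Lambda$ has an $N^{-1}$-net with at most $(CN)^{C\Lambda^d}$ points.

Hoeffding's inequality and a union bound now show that, with probability tending to one, the gradients and Hessians of $\mathcal D_N$ and $\mathcal D$ on $V_\Lambda$ differ by at most

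$$\epsilon_N=C\Lambda^{2s+2d}N^{-1/2}\to0$$

in the $L^2$ and operator norms, uniformly on $\mathscr U\cap V_\Lambda$. We work on this event.

*Step 3: Uniqueness.* The set $\mathscr U$ is compact in $C^4$. By Step 2, any limit point of solutions of (4.1), as $N\to\infty$, is a critical point of $\mathcal D$. It equals $u_*$ by Lemma 2.1 and Theorem 3.3(3).

All solutions therefore eventually lie in an arbitrarily small $C^4$ ball around $u_*$. Along the segment between two solutions, the average of $\mathcal D_N''$ is close to $\mathcal J$ as a form on $(V_\Lambda,\|\cdot\|_{H^1})$. It is nonsingular by Step 1, so the two solutions coincide.

*Step 4: Existence and linear expansion.* Put $m_i=\pi_{u_*}(X_i)$ and $Y_i=X_i-f_{u_*}(m_i)$. The score $\zeta_N=\mathcal D_N'(u_*)$ is

$$\zeta_N(\psi)=-\frac2N\sum_{i=1}^N\langle Y_i,\psi(m_i)\rangle.$$

It is centered by self-consistency. Since $Y_i$ is bounded and $m_i$ has a bounded density, its variance is at most $C\|\psi\|_{L^2}^2/N$. Hence $\|G_\Lambda\zeta_N\|_{L^2}=O_{\mathbb P}(\Lambda^{d/2}N^{-1/2})$.

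Let $u_\Lambda=P_\Lambda u_*$. Because $u_*$ is smooth, $\|u_\Lambda-u_*\|_{H^s}$ is smaller than every negative power of $N$. Consider the map

$$\psi\mapsto\psi-G_\Lambda\mathcal D_N'(u_\Lambda+\psi)$$

on the $L^2$ ball of radius $r_N=\Lambda^dN^{-1/2}$ in $V_\Lambda$. For large $N$, we have $u_\Lambda+\psi\in\mathscr U$ on this ball. The Lipschitz constant of the map is at most

$$C(\epsilon_N+\Lambda^{3s}r_N)\le C\Lambda^{3s+2d}N^{-1/2}\to0,$$

and its value at zero is $o_{\mathbb P}(r_N)$. With probability tending to one, it has a fixed point $\psi$, and $\widehat u=u_\Lambda+\psi$ solves (4.1). The same bounds, with $\|\psi\|_\infty\le C\Lambda^s\|\psi\|_{L^2}$ on $V_\Lambda$, give

$$\|\widehat u-u_*+G_\Lambda\zeta_N\|_\infty=O_{\mathbb P}(\Lambda^{4s+3d}N^{-1})=o_{\mathbb P}(N^{-1/2}).$$

Since $d_H(\widehat{\mathcal M},\mathcal M_\sigma)\le\|\widehat u-u_*\|_\infty$, assertion 2 follows.

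*Step 5: The Gaussian limit.* Let $d<4$. For $e\in\mathbb R^D$, define $\delta_{m,e}(\psi)=\langle\psi(m),e\rangle$. The Sobolev embedding $H^2\subset C^{0,1/3}$ gives $\delta_{m,e}\in H^{-2}$ and

$$\|\delta_{m,e}-\delta_{m',e}\|_{H^{-2}}\le C|e|\,|m-m'|^{1/3}.$$

By symmetry, $\langle(G_\Lambda\zeta_N)(m),e\rangle=\zeta_N(G_\Lambda\delta_{m,e})$. By Step 1, $G_\Lambda\delta_{m,e}$ converges in $L^2$ to $g_{m,e}=\mathcal J^{-1}\delta_{m,e}$. The variance bound and the central limit theorem show that the finite-dimensional distributions of $\sqrt N\,G_\Lambda\zeta_N$ converge to centered Gaussian laws with covariance

$$4\,\mathbb E\big\{\langle Y_1,g_{m,e}(m_1)\rangle\,\langle Y_1,g_{m',e'}(m_1)\rangle\big\}. \tag{A.11}$$

For $\psi\in V_\Lambda$, Rosenthal's inequality and $\Lambda^s\le N^{1/10}$ give

$$\mathbb E|\sqrt N\zeta_N(\psi)|^{12}\le C\big(\|\psi\|_{L^2}^{12}+N^{-5}\|\psi\|_\infty^{12}\big)\le C\|\psi\|_{L^2}^{12}.$$

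Take $\psi=G_\Lambda(\delta_{m,e}-\delta_{m',e})$. The twelfth moments of the increments of $\sqrt N\,G_\Lambda\zeta_N$ are then at most $C|m-m'|^4$. Since $4>d$, the Kolmogorov–Chentsov criterion gives tightness in $C(\mathfrak M;\mathbb R^D)$. Together with Step 4, this proves assertion 1. ∎
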